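\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Aut{\mathop{\mathrm{Aut}}}
\def\Sym{\mathop{\mathrm{Sym}}}
\def\GL{\mathop{\mathrm{GL}}}
\let\phi\varphi

\title{Two-ended highly arc-transitive digraphs -- characterization and abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newenvironment{proof}{\par\medskip\noindent{\bf Proof\ }}
  {\hskip 2cm\unskip\hbox{}\hfill$\Box$\par\bigskip}

\begin{document}

\maketitle

\begin{abstract}
We characterize the two-ended highly arc-transitive digraphs of all valencies, a problem left
open by DeVos, Mohar, and \v{S}\'amal. They are precisely the digraphs defined by a tower of
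finite group extensions and a pair of permuting subgroups. We prove that each valency admits only
finitely many `building blocks', which repairs a disproved conjecture of Cameron, Praeger, and
Wormald. The digraphs themselves, however, are almost as numerous as they could be: for every
$\varepsilon>0$ there is a valency with $2^{k^{1-\varepsilon}}$ examples having $k$ vertices per
level, for infinitely many $k$. Finally, $2k$-arc transitivity implies high arc-transitivity, and
even for fixed valency $2k$ cannot be replaced by $o(k^{1/6})$. The last two constructions work by
making automorphisms of a digraph carry out reversible computations.
\end{abstract}

\section{Introduction}

The digraphs in this paper are locally finite and have no multiple arcs, and each vertex has an
inneighbour and an outneighbour. An \emph{$s$-arc} is a directed walk of length $s$. A digraph is
\emph{$s$-arc transitive} if its automorphism group is transitive on the $s$-arcs, and
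\emph{highly arc-transitive} if this holds for all $s$. Two arcs are \emph{reachable} from each
other if they lie on a walk that uses arcs alternately forwards and backwards. In an
arc-transitive digraph $D$ all classes of this relation span isomorphic subdigraphs, and we write
$R(D)$ for any one of them.

Cameron, Praeger, and Wormald \cite{CPW} began the study of infinite highly arc-transitive
digraphs. The connected ones with two ends look like the best candidates for a classification.
Such a digraph consists of finite levels $V_i$ ($i\in\Z$), with all arcs going from one level to
the next. The levels have a common size $k$, the \emph{width}, and all indegrees and outdegrees
have a common value $d$, the \emph{valency}. The components of the subdigraph between two
consecutive levels are copies of $R(D)$. It was conjectured in \cite{CPW} that this building block
is always complete bipartite.

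DeVos, Mohar, and \v{S}\'amal \cite{DMS} and, independently, Neumann \cite{Neumann} found
counterexamples. It is also shown in \cite{DMS} that an `essentially primitive' two-ended highly
arc-transitive digraph arises, after cloning of vertices, from a finite coloured template. That
result does not cover the remaining digraphs, and it does not tell which templates give high
arc-transitivity. Later M\"oller, Poto\v{c}nik, and Seifter \cite{MPS} settled the case of prime
valency, where there is at most one example of each width. The general problem stayed open.

\begin{question}[\cite{DMS}]\label{q:main}
Which two-ended digraphs are highly arc-transitive?
\end{question}

Section~\ref{sec:char} answers this question. We give one construction whose input is a tower of
arbitrary finite group extensions together with two permuting subgroups, and we prove that it
produces exactly the two-ended highly arc-transitive digraphs (Theorem~\ref{thm:char}). Neither
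cloning nor primitivity is involved. We also decide when two of these digraphs are isomorphic, and
show that a two-ended digraph of width $k$ is highly arc-transitive as soon as it is $2k$-arc
transitive (Theorem~\ref{thm:test}).

This answer is in terms of finite groups. In view of the prime case one might expect, for each
valency, a list with a few parameters. Section~\ref{sec:machines} shows that there is no such
list. The number of examples of valency $d$ and width $k$ is trivially at most $k^{dk}$, and we
prove that it can exceed $2^{k^{1-\varepsilon}}$ with $d$ fixed (Theorem~\ref{thm:many}). So any
description of these digraphs needs nearly as many bits as a list of the arcs between two levels.
The same construction turns a reversible queue machine into a digraph that is highly
arc-transitive if and only if the machine does not halt. From a binary counter we obtain digraphs
of fixed valency that are $\Omega(k^{1/6})$-arc transitive but not highly arc-transitive
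(Theorem~\ref{thm:slow}). Two-ended digraphs that are $s$-arc transitive but not $(s+1)$-arc
transitive were known \cite{MPSsharp}; our point is that $s$ can be polynomial in the width while
the valency stays fixed.

In Section~\ref{sec:structure} we prove that all of this complexity lies in the way the blocks are
glued. For each valency there are only finitely many possibilities for $R(D)$, and the vertex
stabilizers have bounded exponent (Theorem~\ref{thm:bounded}). This is a correct form of the
conjecture of \cite{CPW}.

The methods of Section~\ref{sec:char} come from two sources. The automorphisms that fix all levels
form a \emph{group shift}, and Lemma~\ref{lem:tower} is the standard reduction of such shifts
\cite{Kitchens,LM}. Shifts with a transitive group of symmetries were studied by Sindhushayana,
Marcus, and Trott \cite{SMT}. The factorization $T=PQ$ below is a finite form of Willis's tidiness
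condition \cite{Willis}, whose connection with high arc-transitivity is due to M\"oller
\cite{Moller}. Section~\ref{sec:structure} uses ideas from the composition series of
\cite{WillisNub} and the granule decomposition of \cite{FT}. To our knowledge the construction of
Section~\ref{sec:machines} and the bounds of Section~\ref{sec:structure} are new.

\section{The characterization}
\label{sec:char}

A digraph is \emph{layered} if its vertices are partitioned into finite \emph{levels} $V_i$
($i\in\Z$) so that each arc goes from some $V_i$ to $V_{i+1}$. Every connected two-ended 2-arc
transitive digraph is layered \cite[Proposition~4.1]{DMS}. Conversely, a connected layered digraph
has two ends if some automorphism raises the levels by one. An isomorphism between connected
layered digraphs shifts all levels by the same amount.

We write $N(D)$ for the group of automorphisms that fix every level setwise. It is a closed
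subgroup of $\prod_i\Sym(V_i)$, so it is compact. A \emph{line} is a two-way-infinite directed
path. Suppose that $D$ is connected and has an automorphism raising the levels by one. Then, by
compactness, $D$ is highly arc-transitive if and only if $N(D)$ is transitive on lines.

A \emph{link} on a finite group $S$ is a subgroup $E\le S\times S$ that projects onto both factors.
We write $a\to b$ if $(a,b)\in E$, and call $a$ a \emph{predecessor} of $b$ and $b$ a
\emph{successor} of $a$. The two-way-infinite walks $(g_i)_{i\in\Z}$ of this relation form a group
$N(S,E)$. The link is \emph{connected} if there is a walk from $1$ to each element of $S$.

Links are easy to produce. Given a link $E'$ on $S'$, take any finite group $S$ and any epimorphism
$(\pi_1,\pi_2):S\to E'$, and let $a\to b$ if $\pi_2(a)=\pi_1(b)$. This is a link on $S$, which we
call an \emph{extension} of $E'$.

\begin{lemma}\label{lem:tower}
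The connected links are exactly those obtained from the link on the trivial group by finitely many
extensions.
\end{lemma}

\begin{proof}
Let $E$ be an extension of a connected link $E'$, and let $b\in S$. Take a walk from $1$ to
$\pi_1(b)$ in $S'$ and lift each of its steps to an element of $S$. Putting $1$ before these
elements and $b$ after them, we get a walk in $S$. So $E$ is connected.

Now let $E$ be a connected link on $S\ne1$. Put $A=\{a:a\to1\}$ and $B=\{b:1\to b\}$. By Goursat's
lemma these subgroups are normal, and there is an isomorphism $\eta:S/B\to S/A$ such that $a\to b$
if and only if $aA=\eta(bB)$. Connectivity gives $B\ne1$, so $S'=S/A$ is smaller than $S$. Put
$\pi_1(b)=\eta(bB)$ and $\pi_2(a)=aA$, and let $E'$ be the image of $(\pi_1,\pi_2)$. Then $E$ is an
extension of $E'$. Since $\pi_2$ takes walks to walks, $E'$ is connected, and we finish by
induction.
\end{proof}

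For a link $E$ on $S$ and a subgroup $T\le S$, let $D(S,E,T)$ be the digraph with vertex set
$\Z\times S/T$ and with an arc from $(i,aT)$ to $(i+1,bT)$ whenever $a\to b$. The group $N(S,E)$
acts on it by $g(i,aT)=(i,g_iaT)$.

\paragraph{Construction 1}
Choose a connected link $E$ on a finite group $S$, and subgroups $P,Q\le S$ such that
\begin{enumerate}[label=(\alph*)]
\item each element of $P$ has a predecessor in $P$,
\item each element of $Q$ has a successor in $Q$,
\item $PQ=QP$.
\end{enumerate}
Put $T=PQ$ and form $D(S,E,T)$.

\medskip
For example, let $G$ fix both parts of a finite bipartite digraph and act transitively on its arcs,
and let $uv$ be an arc. Take $S=G\times G$ with $(a,b)\to(b,c)$, $P=G_{uv}\times G_u$ and
$Q=G_v\times G_{uv}$. This gives the counterexamples of \cite[Construction~2]{DMS}.

\begin{lemma}\label{lem:crit}
Let $E$ be a link on $S$, let $P\le T\le S$, and suppose that $P$ satisfies {\rm(a)}. Suppose also
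that every element of $T$ is a product $pq$, where $p\in P$ and $q\in T$ has a successor in $T$.
Then $D(S,E,T)$ is highly arc-transitive.
\end{lemma}

\begin{proof}
Put $v_i=(i,T)$. An outneighbour of $v_0$ has the form $(1,bT)$, where $a\to b$ for some $a\in T$.
Write $a=pq$ with $q\to q'\in T$. Then $p\to bq'^{-1}$. Extend this step backwards inside $P$ and
forwards arbitrarily. The resulting element of $N(S,E)$ fixes all $v_i$ with $i\le0$ and maps $v_1$
to $(1,bT)$. The same argument applies at every level, and $N(S,E)$ is transitive on each level. By
induction on $s$, every $s$-arc starting in level $0$ is an image of $(v_0,\dots,v_s)$.
\end{proof}

We now go in the other direction. Let $D$ be connected, two-ended and 2-arc transitive, and put
$N=N(D)$. Choose a vertex $v_0\in V_0$ and an automorphism $\tau$ taking $v_0$ to one of its
outneighbours. The vertices $v_i=\tau^iv_0$ form a line $\ell$. Identify $V_i$ with $V_0$ by means
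of $\tau^i$. The arcs between any two consecutive levels then define the same relation $\Delta$ on
$V_0$, and elements of $N$ become sequences $(g_i)$ in $\Sym(V_0)$. Put
$$
  \widetilde S=\{g_0:g\in N\},\qquad \widetilde E=\{(g_0,g_1):g\in N\}.
$$
Preserving arcs is a condition on consecutive terms, so $N=N(\widetilde S,\widetilde E)$.

All indegrees and outdegrees of the relation $\widetilde E$ are equal, so its components are
strongly connected. Let $S$ be the component of $1$. As $1\to1$, and as walks can be multiplied and
conjugated termwise, $S$ is a normal subgroup of $\widetilde S$. The restriction $E$ of
$\widetilde E$ to $S$ is a connected link. Let $T$ be the stabilizer of $v_0$ in $S$. We call
$(S,E,T)$ a \emph{canonical triple} of $D$.

The group $N^\circ=N(S,E)$ is the kernel of the map $g\mapsto g_0S$, so it is closed and has finite
index in $N$. Every finite walk in $S$ can be continued to $1$ in both directions. Hence $N^\circ$
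is the closure of the group of automorphisms with finite support.

\begin{lemma}\label{lem:dense}
If $D$ is highly arc-transitive, then $N^\circ$ is transitive on lines.
\end{lemma}

\begin{proof}
The group $N^\circ$ has finitely many orbits on the compact space of lines, and they are closed. So
the orbit $X$ of $\ell$ is open and closed. Thus there is $w$ such that membership in $X$ depends
only on the levels $-w,\dots,w$. Moreover, $X$ is invariant under $\tau$.

The relation $\Delta$ is regular and connected, hence strongly connected. Given a line $x$, we can
therefore find a line $y$ that agrees with $x$ on the levels $-w,\dots,w$ and with $\ell$ on all
sufficiently high levels. Then $\tau^{-n}y\in X$ for large $n$. Hence $y\in X$, and so $x\in X$.
\end{proof}

\begin{theorem}\label{thm:char}
A digraph is connected, two-ended and highly arc-transitive if and only if it is isomorphic to a
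digraph from Construction~1.
\end{theorem}

\begin{proof}
A digraph from Construction~1 is connected, because each vertex can be reached from the line
$((i,T))_{i\in\Z}$. It has two ends, and it is highly arc-transitive by Lemma~\ref{lem:crit}.

For the converse, let $(S,E,T)$ be a canonical triple of $D$. By Lemma~\ref{lem:dense}, $N^\circ$
is transitive on the arcs between two consecutive levels, so $D\cong D(S,E,T)$. Let $P$ consist of
the terms $g_0$ of those $g\in N^\circ$ that fix all $v_i$ with $i\le0$. Define $Q$ in the same way
using $i\ge0$. These are subgroups of $T$, and they satisfy (a) and (b) because $N^\circ$ is
invariant under shifts.

Let $a\in T$, and choose $g\in N^\circ$ with $g_0=a$. The vertices $v_i$ ($i\le0$) and $gv_i$
($i\ge0$) form a line, which equals $p\ell$ for some $p\in N^\circ$. Then $p_0\in P$ and
$(p^{-1}g)_0\in Q$. So $T=PQ$, and (c) follows.
\end{proof}

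A canonical triple can be computed from $\Delta$. Indeed, consider all pairs in
$\Sym(V_0)\times\Sym(V_0)$ that preserve $\Delta$; then $S$ is the strong component of $1$ in this
relation. So the next statement solves the isomorphism problem.

\begin{proposition}
Two digraphs from Theorem~\ref{thm:char}, with canonical triples $(S,E,T)$ and $(S',E',T')$, are
isomorphic if and only if there is a periodic sequence of isomorphisms $\alpha_i:S\to S'$ with
$\alpha_i(T)=T'$ and $(\alpha_i\times\alpha_{i+1})(E)=E'$ for all $i\in\Z$.
\end{proposition}

\begin{proof}
Such a sequence gives the isomorphism $(i,aT)\mapsto(i,\alpha_i(a)T')$. Conversely, an isomorphism
can be chosen to preserve levels and to take one base line to the other. It carries automorphisms
of finite support to automorphisms of finite support, so its restriction to level $i$ conjugates
$S$ to $S'$. The maps $\alpha_i$ so obtained have the stated properties. Two of them coincide, and
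repeating the segment between these two makes the sequence periodic.
\end{proof}

The following test applies to every connected two-ended digraph, and in particular to the template
digraphs of \cite{DMS}. We use Babai's theorem \cite{Babai} that a strictly decreasing chain of
subgroups of the symmetric group of degree $k$ has fewer than $2k$ steps.

\begin{theorem}\label{thm:test}
A connected two-ended $2k$-arc transitive digraph of width $k$ is highly arc-transitive.
\end{theorem}

\begin{proof}
Let $\widetilde T$ be the stabilizer of $v_0$ in $\widetilde S$, so that
$D\cong D(\widetilde S,\widetilde E,\widetilde T)$. Put $P_0=\widetilde T$, and let $P_{n+1}$
consist of the elements of $\widetilde T$ with a predecessor in $P_n$. These subgroups decrease,
and the sequence is constant as soon as two consecutive terms agree. So $P=P_{2k-1}$ satisfies~(a).

Let $g\in N$ fix $v_0$. Some $p\in N$ maps the $2k$-arc $(v_{1-2k},\dots,v_0,v_1)$ to
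$(v_{1-2k},\dots,v_0,gv_1)$. Then $p_0\in P$, and $p^{-1}g$ fixes $v_0$ and $v_1$. Thus
$g_0=p_0(p^{-1}g)_0$ is a product as required in Lemma~\ref{lem:crit}.
\end{proof}

This has a consequence for finite digraphs. The \emph{period} of a strongly connected digraph is
the greatest common divisor of the lengths of its directed cycles.

\begin{corollary}
A finite connected $s$-arc transitive digraph with $n$ vertices, period $r$ and $s\ge2n/r$ is the
quotient of a digraph from Construction~1 by an infinite cyclic group of automorphisms.
\end{corollary}

\begin{proof}
The digraph is strongly connected, and its vertices fall into classes $U_i$ ($i\in\Z/r\Z$) of size
$n/r$, with all arcs going from $U_i$ to $U_{i+1}$. Unrolling this cycle gives a connected layered
digraph of width $n/r$ to which all automorphisms lift. It is $s$-arc transitive, so Theorems
\ref{thm:test} and~\ref{thm:char} apply.
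\end{proof}

\section{Constructions from machines}
\label{sec:machines}

Let $W=\F_2^r$. A \emph{monomial} is a product of distinct coordinate functions of $W$. The
monomials form a basis for the functions $W\to\F_2$. Fix a set of monomials, called \emph{blanks},
that contains $1$ and is closed under taking divisors. Fix also a set $\Sigma$ of monomials, called
\emph{symbols}, that are not blanks but whose proper divisors are all blanks.

Let $I$ be a finite set of \emph{states}, and let $e_q$ ($q\in I$) be the standard basis of
$\F_2^I$. A \emph{machine} is an injective partial map $\theta$ from $\Sigma\times I$ to itself. We
identify $(\sigma,q)$ with the function $\sigma e_q:W\to\F_2^I$. A function $W\to\F_2^I$ is
\emph{blank} if it is a sum of functions $\beta e_q$ with $\beta$ a blank.

Let $\Lambda$ be the vector space spanned by all pairs of blank functions and by the pairs
$(\theta(e),e)$, where $e$ is in the domain of $\theta$. Its elements $(f,g)$ are called
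\emph{labels}. A translation of $W$ preserves blank functions and changes each symbol by a sum of
blanks. So we may translate the arguments of $f$ and $g$ independently without leaving $\Lambda$.

\paragraph{Construction 2}
Let $n\ge3$, and let $h=(h_t)_{t\in\Z}$ be a sequence of functions $W^{n+1}\to\F_2^I$. A vertex of
$D(h)$ in level $t$ consists of a \emph{window} $(x_t,\dots,x_{t+n-1})\in W^n$ and a label $(f,g)$.
This vertex has an arc to the vertex in level $t+1$ with window $(x_{t+1},\dots,x_{t+n})$ and label
$(\tilde f,\tilde g)$ if
$$
  f(x_{t+n})+\tilde g(x_t)=h_t(x_t,\dots,x_{t+n}).
$$

Constants can be added independently to the two halves of a label. It follows that $D(h)$ has
valency $|W||\Lambda|/2^{|I|}$, which does not depend on $n$; its width is $|W|^n|\Lambda|$. It
also follows that for $j\ge2$ there is a directed path from a vertex in level $t$ to a vertex in
level $t+j$ exactly when their windows agree on the overlap. In particular, $D(h)$ is connected.
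Every line carries a sequence $(x_t)\in W^\Z$, and a finite directed path extends to a line
carrying any sequence that is consistent with its windows. When all $h_t$ are equal we identify $h$
with this single function, and then $D(h)$ has two ends.

\begin{lemma}\label{lem:iso}
Let $\alpha:D(h)\to D(h')$ be a level-preserving isomorphism, and write $(f',g')$ for the label of
the image of a vertex with label $(f,g)$.
\begin{enumerate}[label=(\roman*)]
\item There are permutations $\pi_t$ of $W$ such that $\alpha$ replaces the entry $x_t$ of every
window by $\pi_tx_t$.
\item For every $t$ and every $x=(x_t,\dots,x_{t+n})$ there is a permutation $\nu$ of $\F_2^I$ such
that
$$
  f'(\pi_{t+n}x_{t+n})=\nu\bigl(f(x_{t+n})\bigr),\qquad
  \tilde g'(\pi_tx_t)=\nu\bigl(\tilde g(x_t)+h_t(x)\bigr)+h'_t(\pi x)
$$
for all vertices in levels $t$ and $t+1$, respectively, whose windows are part of~$x$.
\end{enumerate}
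\end{lemma}

\begin{proof}
Two vertices in level $t$ have the same $x_t$ if and only if they have the same ancestors in level
$t-n+1$. This defines $\pi_t$ on level $t$. In an earlier level whose windows contain $x_t$, this
entry is shared by all descendants in level $t$. So (i) holds.

The vertices considered in (ii) induce a disjoint union of complete bipartite digraphs, one for
each value of $f(x_{t+n})=\tilde g(x_t)+h_t(x)$. The map $\alpha$ takes these components to the
corresponding ones for $\pi x$.
\end{proof}

A \emph{gauge} is a family of maps $(\phi_t,\gamma_t):W^n\to\Lambda$, one for each level. Its
\emph{coboundary} is the sequence $b$ given by
$$
  b_t(x_t,\dots,x_{t+n})=\phi_t(x_t,\dots,x_{t+n-1})(x_{t+n})
     +\gamma_{t+1}(x_{t+1},\dots,x_{t+n})(x_t).
$$
Adding the gauge to the labels is an isomorphism $D(h)\to D(h+b)$. For $\xi\in W^\Z$ put
$h^\xi_t(x)=h_t(x_t+\xi_t,\dots,x_{t+n}+\xi_{t+n})$.

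\begin{lemma}\label{lem:lift}
If $h+h^\xi$ is a coboundary, then some automorphism of $D(h)$ adds $\xi_t$ to $x_t$ for all $t$.
The automorphisms that fix all windows are transitive on the lines carrying a given sequence.
\end{lemma}

\begin{proof}
Add $\xi$ to the windows, and in level $t$ translate the arguments of $f$ and $g$ by $\xi_{t+n}$
and $\xi_{t-1}$, respectively. This is an isomorphism $D(h)\to D(h^\xi)$, and a gauge takes us back
to $D(h)$.

Next consider two lines carrying the sequence $(y_t)$, and let $(f_t,g_t)$ be the difference of
their labels in level $t$. Then $f_t(y_{t+n})=g_{t+1}(y_t)$. Define a gauge by
$$
  \phi_t(x)=f_t+g_{t+1}(x_t)+g_{t+1}(y_t),\qquad
  \gamma_{t+1}(x)=g_{t+1}+f_t(x_{t+n})+f_t(y_{t+n}),
$$
where the last two terms of each sum are constant functions on $W$. Its coboundary is zero, and it
takes one line to the other.
\end{proof}

We now show that coboundaries are computations of the machine. A \emph{word}
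$c=(u_0,\dots,u_n;q)$ consists of $n+1$ monomials and a state, and stands for the function
$u_0(x_t)\cdots u_n(x_{t+n})e_q$. The words form a basis for the functions $W^{n+1}\to\F_2^I$. Let
$[c]_t$ be the sequence that equals $c$ at time $t$ and is zero at all other times.

If $\theta(u_0,q)=(u,q')$, the \emph{successor} of $c$ is $c^+=(u_1,\dots,u_n,u;q')$, and $c$ is
the \emph{predecessor} of $c^+$. A word is a \emph{configuration} if all its letters are symbols.
As $\theta$ is injective, the successor map divides the configurations into cycles and maximal
finite chains. We call the latter \emph{halting runs}.

\begin{lemma}\label{lem:cob}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item $[c]_t+[c^+]_{t+1}$ is the coboundary of a gauge supported on level $t+1$.
\item If the letter $u_j$ of $c$ is a blank and $c$ has $n-j$ successive predecessors, then $[c]_t$
is the coboundary of a gauge supported on the levels $t-n,\dots,t$.
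\item If $c_0,\dots,c_J$ is a halting run and $b$ is a coboundary, then for every $t$ the
coefficients of $c_j$ in $b_{t+j}$ $(0\le j\le J)$ have sum zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The gauges supported on a single level are spanned by products of a monomial in the window entries
with a label $(\theta(e),e)$, $(\beta e_q,0)$ or $(0,\beta e_q)$, where $\beta$ is a blank. The
coboundaries of the first kind are the sequences in (i). Those of the other two kinds are the
sequences $[c]_t$ in which the last or the first letter of $c$ is a blank.

For (ii), apply (i) $n-j$ times, going backwards; this moves the blank to the last position. For
(iii), note that only finitely many levels matter, and that each of the spanning coboundaries
contributes either zero or two terms to the sum.
\end{proof}

Gauges can be summed over all $t$, provided that each level receives finitely many contributions.
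We use this below without further comment.

\begin{theorem}\label{thm:many}
For every $\varepsilon>0$ there is $d$ such that, for infinitely many $k$, there are at least
$2^{k^{1-\varepsilon}}$ pairwise non-isomorphic connected two-ended highly arc-transitive digraphs
of valency $d$ and width $k$.
\end{theorem}

\begin{proof}
Let the symbols be the monomials of degree $\lfloor r/2\rfloor$, and let the blanks be those of
smaller degree. Choose a symbol $\#$, and put $m=|\Sigma|-1$. Since $m\ge2^r/(r+1)-1$, we can fix
$r$ so that $m>2^{(1-\varepsilon)r}$. Use a single state, which we omit from the notation, and let
$\theta$ be the identity on $\Sigma\setminus\{\#\}$. Let $\mathcal H$ be the span of the $m^n$
words $(\#,u_1,\dots,u_n)$ with $u_j\in\Sigma\setminus\{\#\}$.

We first show that $D(h)$ is highly arc-transitive for every $h\in\mathcal H$. For any $\xi$, each
term of $h+h^\xi$ is a sum of words obtained from the spanning words of $\mathcal H$ by replacing
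at least one letter with a blank. In such a word let $u_j$ be the last blank. All later letters lie
in $\Sigma\setminus\{\#\}$, so the word has $n-j$ successive predecessors. By
Lemma~\ref{lem:cob}(ii), $h+h^\xi$ is a coboundary. Lemma~\ref{lem:lift} now shows that $N(D(h))$
is transitive on lines.

Next let $h,h'\in\mathcal H$, and let $\alpha:D(h)\to D(h')$ be a level-preserving isomorphism for
which $\pi_0,\dots,\pi_{2n+2}$ are trivial. We claim that $h=h'$. Every permutation of $\F_2$ is a
translation. So Lemma~\ref{lem:iso}(ii) shows that on the levels $1,\dots,n+2$ the map $\alpha$
adds to each label a pair $(\phi_t,\gamma_t)$ that depends only on the window. This pair is a
difference of labels, so it lies in $\Lambda$. Hence $h+h'$ agrees with a coboundary at the times
$1,\dots,n+1$. Apply Lemma~\ref{lem:cob}(iii) to the halting run
$$
  (u_1,\dots,u_n,\#),\ (u_2,\dots,u_n,\#,u_1),\ \dots,\ (\#,u_1,\dots,u_n).
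$$
Only its last word can occur in $h+h'$, so the coefficient of that word is zero. This holds for all
choices of $u_1,\dots,u_n$, which proves the claim.

Consequently, if $D(h)$ has level-preserving isomorphisms to $D(h')$ and to $D(h'')$ with the same
$\pi_0,\dots,\pi_{2n+2}$, then $h'=h''$. So the digraphs $D(h)$ with $h\in\mathcal H$ fall into at
least $2^{m^n}/(|W|!)^{2n+3}$ isomorphism classes. Their width is $k=2^{rn}|\Lambda|$, and this
number exceeds $2^{k^{1-\varepsilon}}$ for large $n$.
\end{proof}

\paragraph{Remark:}
Taking $r=3$ gives $2^{\Omega(k^{1/3})}$ digraphs of valency $64$. None of the digraphs in the
proof is essentially primitive in the sense of \cite{DMS}: the automorphisms that fix all windows
form a normal subgroup, whose orbits are the sets of vertices with a given level and window.

\medskip

For the second application let $z$ be one coordinate function of $W$. Let the blanks be $1$ and
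$z$, and let the symbols be the other coordinate functions. So $\Sigma$ can be any finite alphabet,
and the blank functions are those that depend only on $z$. We assume that every symbol and every
state occurs in some pair in the image of $\theta$. For a set $C$ of configurations, put
$$
  h_C(x_t,\dots,x_{t+n})=z(x_t)\sum_{c\in C}c(x_t,\dots,x_{t+n}).
$$

\begin{proposition}\label{prop:halt}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item If $c$ lies on a cycle, then $D(h_{\{c\}})$ is highly arc-transitive.
\item If $c$ has $n$ successive predecessors and $c'\ne c$ is its $J$-th successor, where $J\ge n$,
then $D(h_{\{c,c'\}})$ is $(J-n)$-arc transitive.
\item If $C$ meets a halting run, then $D(h_C)$ is not highly arc-transitive.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h=h_C$. Given $\xi$, put $\delta_t=z(\xi_t)$. At time $t$, the sequence $h+h^\xi$ equals
$\delta_t\sum_{c\in C}c$ plus a sum of words that contain a blank. Each such word agrees with some
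$c\in C$ in its state and in all letters after its last blank. In (i) and (ii) every $c\in C$ has
$n$ successive predecessors, so Lemma~\ref{lem:cob}(ii) applies to these words. Hence $h+h^\xi$ is
a coboundary provided that $\sum_t\sum_{c\in C}\delta_t[c]_t$ is one.

In (i), $[c]_t$ is a coboundary, as we see by summing Lemma~\ref{lem:cob}(i) over all successors of
$c$. So Lemma~\ref{lem:lift} applies to every $\xi$ of finite support, and $D(h)$ is $s$-arc
transitive for all $s$.

In (ii), let $\xi$ have period $J$. The sum above is then
$\sum_t\delta_t([c]_t+[c']_{t+J})$, which is a coboundary. An $s$-arc involves $s+n$ consecutive
entries $x_t$, so Lemma~\ref{lem:lift} gives $s$-arc transitivity for $s\le J-n$.

For (iii), suppose that $D(h)$ is highly arc-transitive. By Lemma~\ref{lem:dense} there is an
automorphism $\alpha$ of finite support such that $z\circ\pi_0\ne z$. Call a permutation $\pi$ of
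$W$ \emph{tame} if $z\circ\pi+z$ is constant and $\sigma\circ\pi+\sigma$ depends only on $z$ for
every symbol $\sigma$. Composition with a tame permutation preserves blank functions and changes
each half of a label by a blank function. We prove by induction on $t$ that
\begin{enumerate}
\item[$(*)$] $\pi_j$ is tame for all $j<t+n$, and on level $t$ we have
$g'\circ\pi_{t-1}=g+\gamma_t$, where $\gamma_t$ depends only on the window.
\end{enumerate}
This is clear when $t$ is below the support of $\alpha$.

Assume $(*)$, fix a window in level $t$, and put $\pi=\pi_{t+n}$. By Lemma~\ref{lem:iso}(ii), $f'$
depends only on $f$. Let $f''$ be $f'$ minus its value for $f=0$. Then
$$
  f''(\pi w)=\nu_w(f(w))\qquad(w\in W),
$$
where $\nu_w$ is a permutation of $\F_2^I$ that fixes $0$. Modulo blank functions, the first half
of a label is a linear function of the second half. So $(*)$ implies that $f''+f$ is always blank.
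We test this on three kinds of functions.
\begin{itemize}
\item For $f=ze_q$, the function $f''$ depends only on $z$, and $f''(\pi w)=0$ exactly when
$z(w)=0$. Hence $z\circ\pi+z$ is constant.
\item For constant $f$, we find that $\nu_w$ depends only on $z(w)$.
\item For $f=v+\sigma e_q$, where $v\in\F_2^I$ and $(\sigma,q)$ is in the image of $\theta$, we
find that
$$
  \nu_w(v)+\sigma(w)\bigl(\nu_w(v+e_q)+\nu_w(v)\bigr)+\sigma(\pi w)e_q
$$
depends only on $z(w)$. The symbol $\sigma$ takes both values on each set where $z$ is constant,
and $\nu_w$ is injective. Therefore $\nu_w(v+e_q)=\nu_w(v)+e_q$, and $\sigma\circ\pi+\sigma$
depends only on $z$.
\end{itemize}
Every state and every symbol occurs in the last test. So each $\nu_w$ is the identity and $\pi$ is
tame. Thus $f'\circ\pi_{t+n}=f+\phi_t$, where $\phi_t$ depends only on the window, and the second
formula of Lemma~\ref{lem:iso}(ii) gives $(*)$ for $t+1$.

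By tameness the pairs $(\phi_t,\gamma_t)$ lie in $\Lambda$, so they form a gauge. By
Lemma~\ref{lem:iso}(ii) its coboundary is $h(x)+h(\pi x)$. Write $z\circ\pi_t=z+\delta_t$. For a
symbol $\sigma$, the function $(z\sigma)\circ\pi_t$ equals $z\sigma+\delta_t\sigma$ plus a function
of $z$. So the coefficient of a configuration $c$ in the coboundary at time $t$ is $\delta_t$ if
$c\in C$, and zero otherwise.

Let $c_0,\dots,c_J$ be a halting run that meets $C$. Lemma~\ref{lem:cob}(iii) gives
$$
  \sum_{j:\,c_j\in C}\delta_{t+j}=0\qquad\mbox{for all }t.
$$
But $\delta$ has finite support and $\delta_0=1$. Choose $t$ so that the first term of this sum is
the last nonzero term of $\delta$. Then the sum is $1$, a contradiction.
\end{proof}

So $D(h_{\{c\}})$ is highly arc-transitive if and only if the machine started at $c$ never halts.
We now use a machine that halts only after a long time.

\begin{theorem}\label{thm:slow}
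There are $d$ and $\kappa>0$ such that, for infinitely many $k$, some connected two-ended digraph
of valency $d$ and width $k$ is $s$-arc transitive with $s\ge\kappa k^{1/6}$, but is not highly
arc-transitive.
\end{theorem}

\begin{proof}
Let $\Sigma=\{0,1,\$,L_0,L_1\}$ and $I=\{0,1,\$,R_0,R_1,R_{\$}\}$, so that $r=6$. Regard a
configuration as a circular tape $q,u_0,\dots,u_n$ with $n+2$ cells. One step rewrites the adjacent
cells $(q,u_0)$ as $(u,q')$ and moves on by one cell. For $b,b'\in\{0,1,\$\}$ and $j\in\{0,1\}$,
the rules $(q,u_0)\mapsto(u,q')$ are
\begin{gather*}
  (b,b')\mapsto(b,b'),\qquad (R_1,b)\mapsto(0,R_b),\qquad (R_0,b)\mapsto(L_1,b),\\
  (0,L_j)\mapsto(L_0,j),\qquad (\$,L_j)\mapsto(\$,R_j).
\end{gather*}
This map is injective, and all symbols and states occur in its image.

The rules describe a binary counter. The tape holds $\$$ followed by $n+1$ digits, with the least
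significant digit first. The letters $R_j$ and $L_j$ mark a head standing on the digit $j$. The
head $R$ moves right and changes ones to zeros. It changes the first zero to a one and becomes $L$.
It then moves left over the zeros, one cell in each circuit of the tape, until it meets $\$$ and
becomes $R$ again.

Start with all digits zero and with $R_0$ on the first digit. The machine counts through all
$2^{n+1}$ values and then halts in state $R_{\$}$, so this takes at least $2^{n+1}$ steps. Let $c$
be the configuration after $n$ steps, and let $c'$ be the last one. By
Proposition~\ref{prop:halt}, the digraph $D(h_{\{c,c'\}})$ is $(2^{n+1}-2n)$-arc transitive but not
highly arc-transitive. Its width is $2^{6n}|\Lambda|$, and $2^{n+1}-2n\ge2^n$.
\end{proof}

\section{Structure for a fixed valency}
\label{sec:structure}

In this section $D$ is a connected two-ended highly arc-transitive digraph of valency $d$, and $N$,
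$N^\circ$, $\tau$ and $\ell$ are as in Section~\ref{sec:char}. Our aim is the following result, in
which the width plays no role.

\begin{theorem}\label{thm:bounded}
The exponent of $N$ and the number of vertices of $R(D)$ are bounded by functions of $d$.
\end{theorem}

Let $H\le N$ be the stabilizer of $\ell$. Call a subgroup $L\le N$ \emph{admissible} if it is
closed, contains $H$, and is normalized by $\tau$. For such $L$, conjugation by $\tau$ acts on the
coset space $N/L$ and fixes the point $o=L$. Let $K_n$ be the group of automorphisms supported on
the levels $1,\dots,n$. This is a finite normal subgroup of $N$, and $|K_no|\le|K_n\ell|\le d^n$.
Put
$$
  \rho(L)=\limsup_{n\to\infty}|K_no|^{1/n},
$$
so that $1\le\rho(L)\le d$.

\begin{lemma}\label{lem:step}
There is a number $e_0$, depending only on $d$, with the following property. Every admissible
$L\ne N$ lies in an admissible $L'$ such that $\rho(L')\le\rho(L)/2$ and the permutation group
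induced by $L'$ on $L'/L$ has exponent dividing $e_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dense} we have $N=N^\circ H$, so $N^\circ\not\le L$. Since $L$ is closed, some
finite normal subgroup $F$ of $N$ with finite support is not contained in $L$. Choose a minimal
such $F$. We may assume that it is supported on the levels $0,\dots,b$. Put
$$
  F_i=\tau^iF\tau^{-i},\qquad A_n=F_1\cdots F_n,\qquad s_n=|A_no|.
$$
Then $A_n\le K_{n+b}$, so $s_n\le d^{n+b}$. Let $A$ be the group generated by all $F_i$, and put
$L'=\overline AL$. This subgroup is admissible, and $Ao$ is dense in $L'/L$. We shall use the fact
that $\tau^ig\tau^{-i}\to1$ as $i\to\infty$, for every $g\in A$.

We have $s_1\ge2$, and $s_n$ divides $s_{n+1}$. Suppose that $s_n=s_{n+1}$. Then
$\tau A_no\subseteq A_{n+1}o=A_no$, so this finite set is $\tau$-invariant and contains every
$F_io$. As $F_io$ converges to $o$, it equals $\{o\}$ for large $i$. Hence $F\le L$, a
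contradiction. So $s_{n+1}\ge2s_n$ for all $n$. Each fibre of the map from $K_{n+b}o$ to $N/L'$
contains an orbit of $A_n$ of size $s_n\ge2^n$. Therefore $\rho(L)\ge2\rho(L')$.

It remains to bound the exponents of the groups induced by $A$ and by $L$ on $Ao$. We work modulo
the kernel of the action of $N$ on $N/L$. By the choice of $F$, the $F_i$ are then minimal normal
subgroups of $N$. They are distinct, because $s_n$ is strictly increasing, and so they commute.

\medskip\noindent\emph{Case 1: $F$ is an elementary abelian $p$-group.}
The orbit $Ao$ can be identified with the $\F_p$-vector space $M=A/(A\cap L)$, on which $L$ and
$\tau$ act linearly. Let $M_i$ be the image of $F_i$. These subspaces are finite and $L$-invariant,
and $M_0$ generates $M$ as a module over $\F_p[\tau,\tau^{-1}]$. A torsion element of this module
has a finite $\tau$-orbit that converges to $o$, so it is zero. Hence $M$ is free, of some rank
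$m\ge1$. Since $s_n\ge p^{mn}$, we have $p^m\le d$.

Put
$$
  M_{\ge i}=\sum_{l\ge i}M_l,\qquad M_{\le j}=\sum_{l\le j}M_l,\qquad
  M_{i,j}=M_{\ge i}\cap M_{\le j}.
$$
The space $M_{\ge i}$ is a free $\F_p[\tau]$-module of rank $m$, so $M_{\ge i}/M_{\ge i+1}$ has
dimension $m$. Writing the elements of $M$ as vectors of Laurent polynomials, we see that
$M_{i,j}=0$ when $i-j$ is large. For fixed $i$, the images of the spaces $M_{i,j}$ filter
$M_{\ge i}/M_{\ge i+1}$, and the successive quotients are
$$
  G_{i,j}=M_{i,j}/(M_{i+1,j}+M_{i,j-1}).
$$
Thus every $G_{i,j}$ has dimension at most $m$. Moreover, $G_{i,i+n}\ne0$ for at most $m$ values of
$n$, and these values do not depend on $i$.

The $L$-invariant subspaces $Y_n=\sum_iM_{i,i+n}$ increase from $0$ to $M$, and $Y_n/Y_{n-1}$ is
spanned by the images of the spaces $G_{i,i+n}$. So this filtration has at most $m$ nonzero
factors. For $g\in L$, the element $g^{|\GL_m(p)|}$ acts trivially on each factor, and its $p^m$-th
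power acts trivially on $M$. Hence $L$ acts with exponent dividing $p^m|\GL_m(p)|$, while $A$ acts
with exponent $p$.

\medskip\noindent\emph{Case 2: $F$ is a direct power of a nonabelian simple group $U$.}
Now $A$ is the restricted direct product of the simple factors of the groups $F_i$. A factor that
fixes $o$ acts trivially on $Ao$. Let $Z_i\cong U^c$ be the product of those factors of $F_i$ that
move $o$. Then $L$ normalizes each $Z_i$, and $Z_1\cdots Z_n\cong U^{cn}$ acts faithfully and
transitively on $A_no$.

Let $\mu$ be the least degree of a faithful permutation representation of $U$. Go through the $cn$
factors one at a time. Keep a factor if it enlarges the orbit of $o$ under the factors already
kept, and discard it otherwise. Each kept factor multiplies the size of that orbit by at least
$\mu$, and together the kept factors are transitive on $A_no$. The product of the discarded factors
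centralizes this transitive group, so it is semiregular and has order at most $s_n$. Since
$|U|\ge\mu$, we obtain
$$
  \mu^{cn}\le s_n^2\le d^{2(n+b)}.
$$
Letting $n\to\infty$ gives $\mu^c\le d^2$. So $Z_i$ embeds in the symmetric group of degree
$c\mu\le d^2$. Finally, $A$ acts on $Ao$ with exponent dividing $|Z_0|$, and $L$ acts with exponent
dividing $|\Aut(Z_0)|$.
\end{proof}

\par\noindent{\bf Proof of Theorem~\ref{thm:bounded}\ }
Apply Lemma~\ref{lem:step} repeatedly, starting from $H$. This gives a chain
$H=L_0<L_1<\dots<L_r=N$ with $r\le\log_2d$. If $g\in N$ acts trivially on $N/L_{j+1}$, then
$g^{e_0}$ acts trivially on $N/L_j$. The action on $N/H$ is the action on lines, which is faithful.
So the exponent of $N$ divides $e_0^r$.

Let $uv$ be an arc. For each arc with tail $u$ or head $v$, choose an element of $N$ taking $uv$ to
that arc. The group generated by these elements is transitive on the arcs reachable from $uv$. On
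these arcs it induces a finite group with at most $2d$ generators and with exponent dividing
$e_0^r$. By the solution of the restricted Burnside problem \cite{Zel1,Zel2}, the order of a finite
group is bounded in terms of its exponent and its number of generators. This bounds the size of
$R(D)$.
\hfill$\Box$\par\bigskip

\paragraph{Remark:}
We have not determined the best bound in Theorem~\ref{thm:test}. For large fixed valency it lies
between the orders $k^{1/6}$ and $k$. We also do not know the least valency for which the number of
examples of width $k$ reaches $2^{k^c}$, for some $c>0$ and infinitely many $k$. It is composite by
\cite{MPS}, and it is at most $64$.

\end{document}
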